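\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,tikz,hyperref}
\usepackage[margin=0.9in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\NE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\trans}{^{\mathsf{T}}}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{No Room to Be Slow in MinMax Optimization:\\
Karlin's Rate for Fictitious Play from Typical Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
``[Fictitious play] appears to always achieve this rate empirically\dots''
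-- Abernethy, Lai and Wibisono~\cite{ALW21}, on Karlin's conjectured rate, 2021.
\end{quote}

\begin{abstract}
Karlin conjectured in 1959 that fictitious play solves zero-sum games at rate $T^{-1/2}$.
In the worst case this is false: no polynomial rate holds for all games, even without ties.
We prove that Karlin's rate is nevertheless the typical one.
Take any zero-sum game with a unique equilibrium, which includes almost every game, or with a fully mixed equilibrium.
Draw the players' initial scores once, at random, at scale $\Theta(\sqrt T)$, and run fictitious play unmodified.
With probability arbitrarily close to one, the duality gap after $T$ rounds is $O(T^{-1/2})$.
It is $\Theta(T^{-1/2})$ unless the game has a pure equilibrium.
In the remaining games, a larger initial scale gives the rate $T^{-2/(k+4)}$,
where $k$ is the dimension of the set of equilibrium payoff vectors.
The reason is that fictitious play never loses volume in the dual (payoff) space (Figure~\ref{fig:pinwheel}),
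whereas slow trajectories must crowd into a very thin set. The argument extends in two directions:
\begin{itemize}[leftmargin=0.2in]
\item \textbf{Other algorithms:} the $T^{-1/2}$ upper bound holds for Follow-the-Regularized-Leader
with any continuous convex regularizers and any fixed step-sizes.
\item \textbf{Other games:} the bounds hold in graphical constant-sum games.
In every finite game, one initial randomization gives fictitious play sublinear regret in self-play.
\end{itemize}
\end{abstract}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.36]
\fill[red!25] (0,0) rectangle (4,4);      \fill[blue!25] (0,0) rectangle (4,-4);
\fill[green!25] (0,0) rectangle (-4,-4);  \fill[orange!35] (0,0) rectangle (-4,4);
\draw[->,thick] (4.7,0)--(7.3,0);
\begin{scope}[xshift=12cm]
\fill[red!25] (1,-1) rectangle (4,4);     \fill[blue!25] (-1,-1) rectangle (4,-4);
\fill[green!25] (-1,1) rectangle (-4,-4); \fill[orange!35] (1,1) rectangle (-4,4);
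\end{scope}
\end{tikzpicture}
\caption{One round of fictitious play in Matching-Pennies is the map
$(p,q)\mapsto(p+\operatorname{sgn}q,\;q-\operatorname{sgn}p)$.
The translated quadrants open a hole, but they do not overlap.}
\label{fig:pinwheel}
\end{figure}

\para{Keywords.} Fictitious Play, Karlin's Conjecture, Zero-Sum Games, Average-Case Analysis,
Follow-the-Regularized-Leader Algorithm, Volume Analysis.

\section{Introduction}

Fictitious play (FP) is the oldest learning rule in game theory~\cite{Brown51}.
Each player gives every strategy a score, equal to its initial value plus the payoff it would have earned so far,
and plays a strategy of highest score.
Robinson~\cite{Robinson51} proved that in zero-sum games the empirical strategies approach equilibrium, whatever the initial scores.
In an $n\times m$ game her proof bounds the duality gap by $O(t^{-1/(n+m-2)})$~\cite{Shapiro58}.
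Karlin~\cite{Karlin59} conjectured that the truth is $O(t^{-1/2})$, and simulations have long agreed with him.

The theory has gone the other way.
Daskalakis and Pan~\cite{DP14} refuted the conjecture using adversarial tie-breaking.
Wang~\cite{Wang25} found a tie-free trajectory with rate $t^{-1/3}$.
Abernethy, Lazarsfeld and Wibisono~\cite{ALW26} recently obtained the rate $t^{-1/r}$ for every integer $r\ge2$.
Beyond $2\times2$ games, Karlin's rate has been established for diagonal matrices~\cite{ALW21}
and for generalized Rock-Paper-Scissors with a symmetric start~\cite{LPSW25}.
The question of what ensures this rate in general is posed as an open problem in~\cite{ALW26}.

The constructions of~\cite{Wang25,ALW26} spend their first move installing a carefully chosen vector of initial scores.
This suggests the average-case form of the problem:
\emph{does FP attain Karlin's rate from typical initial scores?}
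We show that it does in almost every game, with no special structure required.
Suppose the game has a unique equilibrium or a fully mixed one, and fix any large scale $w$.
From all but a $\delta$-fraction of the initial scores in $[-w,w]^{n+m}$,
\[
\text{the duality gap after $t$ rounds is at most }\ \frac{5w}{t}
\qquad\text{for all }\ t\le c\sqrt{\delta}\,w^2 ,
\]
where $c>0$ depends only on the game (Theorem~\ref{th:upper}).
At the end of this period the gap is $O(t^{-1/2})$.
A matching lower bound holds whenever there is no pure equilibrium (Theorem~\ref{th:lower}),
so Karlin's exponent is exactly right.

\para{Methodology --- Volume Analysis.}
We build on an idea of Cheung and Piliouras~\cite{CP19}.
They follow a whole set of starting points in the space of cumulative payoffs.
They bound its volume from below through the update map, and from above through the size of the region it can occupy.
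For Multiplicative Weights Updates (MWU) the two bounds collide, which forces trajectories towards the boundary of the simplex.

We use the same comparison to prove fast convergence.
The FP map is discontinuous, but in a zero-sum game it is an \emph{injective} piecewise translation (Section~\ref{sect:volume}).
So a cloud of starting points never becomes denser.
On the other hand, FP accumulates error only when a player switches strategy,
and two switches in quick succession can occur only near the intersection of two indifference hyperplanes.
These neighbourhoods are too thin to hold much of the cloud (Section~\ref{sect:karlin}).
No individual trajectory has to be understood, which is why the method tolerates the slow trajectories of~\cite{Wang25}.
It also carries over to other settings:
\begin{itemize}[leftmargin=0.2in]
\item \textbf{Other algorithms:} Follow-the-Regularized-Leader (FTRL), including MWU and gradient descent,
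with step-sizes that need not be small (Section~\ref{sect:ftrl}).
\item \textbf{Other games:} graphical constant-sum games (Section~\ref{sect:graphical}),
and, with a weaker rate, regret in arbitrary finite games (Section~\ref{sect:general}).
\end{itemize}

\para{A Note About the Size of the Prior.}
We call the vector of initial scores the \emph{prior}.
To reach Karlin's rate at time $T$, its size must be of order $\sqrt T$ in our theorems.
After rescaling, this is the familiar tuning of online learning:
a random starting point of size $O(1)$ and a step-size of order $T^{-1/2}$, but here with no regularizer.
We make no claim about times beyond order $w^2$.
In particular, we do not decide whether FP started from zero has Karlin's rate in almost every game.
An almost-sure statement for a prior of fixed size is false for some games covered by our theorem (Appendix~\ref{app:exceptional}).
Our constants depend on the game and can be exponential in its dimension, except in Section~\ref{sect:explicit}.
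For degenerate games we do not know whether the exponent $2/(k+4)$ is optimal.

\para{Related Work.}
The description of FP as skew-gradient descent on an increasing energy is taken from~\cite{ALW21,LPSW25}.
In continuous time the energy is conserved, the rate is $O(1/t)$~\cite{Harris98}, and the flow is Hamiltonian~\cite{OvS11}.
Volume preservation in game dynamics goes back to Eshel and Akin~\cite{EA83}.
Determinant and volume arguments have been applied to continuous-time FP, to show that convergence to mixed equilibria is exceptional~\cite{KS98,SMK18}.
We know of no earlier use of volume to bound the rate of discrete-time FP.

FP with a random prior is Follow-the-Perturbed-Leader~\cite{Hannan57,KV05} with a perturbation that is never redrawn.
The classical analysis also shows that near-ties are unlikely, but it needs the opponent's moves to be independent of the perturbation.
In self-play they are not, and against adaptive opponents such single-draw methods are known to fail~\cite{HP05,LT18}.
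Volume preservation is our substitute for independence.
That the regret of FP is controlled by its number of switches is classical~\cite{FL95,MSS97}.

For fixed step-sizes, Bailey and Piliouras~\cite{BP19} proved $O(\sqrt T)$ regret for gradient descent in $2\times2$ zero-sum games,
and~\cite{LPSW25} treats symmetric play in generalized Rock-Paper-Scissors.
Convergence of FP in zero-sum networks is due to Ewerhart and Valkanova~\cite{EV20}.

\section{Preliminary}\label{sect:prelim}

We write $\|\cdot\|$ for the $\ell_\infty$ norm. Balls and distances refer to this norm unless stated otherwise.

\para{Zero-sum Games.}
Let $A\in[-1,1]^{n\times m}$, $A\ne0$, be the payoff matrix of Player~1, and let $d=n+m$.
The mixed profiles $x=(x^1,x^2)$ form the product of simplices $K=\Delta^n\times\Delta^m\subset\R^d$.
Its vertex set $V$ consists of the pure profiles. Define
\[
J=\begin{bmatrix}0&A\\-A\trans&0\end{bmatrix},\qquad\qquad H(z)=\max_{e\in V}\ \ip{e}{z}\quad(z\in\R^d).
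\]
The vector $Jx$ lists the payoffs of all pure strategies against $x$.
Since $J$ is skew-symmetric, $\ip{u}{Ju}=0$ for every $u\in\R^d$.
The \emph{energy} $H$ is subadditive and positively homogeneous, and $|H(z)|\le2\|z\|$. Also $\|Jx\|\le1$ for $x\in K$.
The \emph{duality gap} is
\[
\gap(x)=H(Jx)=\max_i\,(Ax^2)_i-\min_j\,(A\trans x^1)_j\ \in[0,2],
\]
and the set of equilibria is the polytope $\NE=\{x\in K:\ip{e}{Jx}\le0\text{ for all }e\in V\}$.
Hoffman's theorem~\cite{Hoffman52} says that the distance from a point to a nonempty polyhedron
is at most a constant times its largest constraint violation. So there is $\kappa=\kappa(A)$ with
\begin{equation}\label{eq:hoffman}
\min_{x^*\in\NE}\|x-x^*\|_1\le\kappa\cdot\gap(x)\qquad\text{for all }x\in K.
\end{equation}

\begin{definition}
The \emph{degeneracy} $k$ of the game is the dimension of the polytope $J\NE=\{Jx:x\in\NE\}$.
\end{definition}

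The following facts are standard; see Appendix~\ref{app:degeneracy}.

\begin{proposition}\label{pr:k}
If the game has a unique equilibrium, or has a fully mixed equilibrium, then $k=0$.
Lebesgue-almost every $A$ has a unique equilibrium. In every game, $k\le\min\{n,m\}-1$.
\end{proposition}

\para{Fictitious Play in the Dual Space.}
FP starts from a prior $z_0\in\R^d$ and iterates
\begin{equation}\label{eq:fp}
e_t\in\arg\max_{e\in V}\ \ip{e}{z_t},\qquad z_{t+1}=z_t+Je_t\qquad(t=0,1,2,\dots).
\end{equation}
Ties may be broken in any way, even adversarially.
The empirical profile is $\bar x_t=\frac1t\sum_{s<t}e_s$.
As $z_t-z_0=tJ\bar x_t$, we have
\begin{equation}\label{eq:gap}
t\cdot\gap(\bar x_t)=H(z_t-z_0).
\end{equation}
This is also the sum of the two players' regrets. The prior is not counted in it.

\para{Random Priors.}
Fix a linear subspace $W\subset\R^d$ containing the range of $J$, and a number $M>0$.
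Let $D=\dim W$, and let $\vol$ be Lebesgue measure on $W$.

\begin{definition}
A \emph{random prior of size $w$} is a random vector $z_0\in W$ with $\|z_0\|\le w$ and with density at most $Mw^{-D}$.
\end{definition}

There are two basic examples, and the players need no knowledge of the equilibrium to sample either.
\begin{itemize}[leftmargin=0.2in]
\item \emph{Random scores:} $z_0$ is uniform in $[-w,w]^d$. Here $W=\R^d$.
\item \emph{Random beliefs:} each player credits each opposing strategy with a fictitious number of past plays,
independent and uniform in $[0,w/d]$. Then $z_0=wJU$ with $U$ uniform in $[0,1/d]^d$.
Here $W$ is the range of $J$, on which $JU$ has a bounded density by Fubini's theorem.
\end{itemize}
The letters $C,C_1,c,c_1$ denote positive constants that depend only on $A$, $W$ and $M$.
The values of $C$ and $c$ may change from line to line.

\section{Volume Change of Discrete Fictitious Play}\label{sect:volume}

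We first dispose of ties. Call $z\in W$ \emph{regular} if $\ip{e-e'}{z}\ne0$ for all $e,e'\in V$ with $Je\ne Je'$.
We have $W^\perp\subset(\operatorname{range}J)^\perp=\ker J$, so each of these functionals is nonzero on $W$.
Hence the irregular points lie in finitely many hyperplanes of $W$, and
\[
\Omega=\{z\in W:\ z+Ju\text{ is regular for every }u\in\Z^d\}
\]
has full measure in $W$. At a point $z\in\Omega$, all maximizers $e$ in~\eqref{eq:fp} give the same vector $Je$.
Thus $\phi(z)=z+Je$ is a well-defined map from $\Omega$ to $\Omega$.
If $z_0\in\Omega$, then $z_t=\phi^t(z_0)$ under every tie-breaking rule. We assume from now on that $z_0\in\Omega$.

\begin{lemma}\label{lm:volume}
The map $\phi$ is injective. For every $t\ge0$ and every measurable $f:W\to[0,\infty)$,
\begin{equation}\label{eq:cov}
\int_\Omega f(\phi^t(z))\,dz\le\int_W f(z)\,dz .
\end{equation}
In particular, for a random prior of size $w$ and any measurable $S\subset W$,
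\begin{equation}\label{eq:density}
\P(z_t\in S)\le Mw^{-D}\,\vol(S).
\end{equation}
\end{lemma}

In~\cite{CP19}, injectivity of MWU comes from the inverse function theorem and a small step-size.
Neither is available for FP, so we use skew-symmetry instead.

\begin{proof}
Suppose $\phi(z)=\phi(z')$, and let $e,e'$ be maximizers at $z,z'$. Then $z-z'=-J(e-e')$, so
\[
0=\ip{e-e'}{z-z'}=\ip{e-e'}{z}+\ip{e'-e}{z'}.
\]
Both terms on the right are non-negative, so both vanish. Since $z$ is regular, $Je=Je'$, and hence $z=z'$.

The set $\Omega$ splits into finitely many measurable pieces, on each of which $\phi^t$ is a translation.
By injectivity their images are disjoint. This gives~\eqref{eq:cov}.
For~\eqref{eq:density}, take $f$ to be the indicator of $S$.
\end{proof}

\section{Karlin's Rate in Two-Person Zero-sum Games}\label{sect:karlin}

Let $g_t=H(z_{t+1})-H(z_t)$ be the energy gained in round $t$, and let $G_t=H(z_t)-H(z_0)$.
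We call round $t$ a \emph{switch} if $g_t>0$.

\begin{lemma}\label{lm:energy}
For every $t$,
\[
0\le g_t=\ip{e_{t+1}-e_t}{z_{t+1}}\le\ip{e_{t+1}}{Je_t}\le2 .
\]
If round $t$ is not a switch, then $Je_{t+1}=Je_t$.
\end{lemma}

\begin{proof}
Since $\ip{e_t}{Je_t}=0$, we have $\ip{e_t}{z_{t+1}}=H(z_t)$. This gives the equality.
Then $g_t\ge0$ because $e_{t+1}$ is a maximizer at $z_{t+1}$.
Moreover $g_t=\ip{e_{t+1}-e_t}{z_t}+\ip{e_{t+1}}{Je_t}$, and the first term is non-positive.
The last claim follows from the regularity of $z_{t+1}$.
\end{proof}

\subsection{Slow Trajectories Must Visit a Thin Set}

We first locate the trajectories that have not yet gained much energy. Let $\rho=6\kappa+2$ and
\[
Q_t=\{z\in W:\ \operatorname{dist}(z,\,tJ\NE)\le\rho w\}.
\]

\begin{lemma}\label{lm:confine}
Let $w\ge1$, $\|z_0\|\le w$ and $G_t\le\lambda w$ with $\lambda\le2$.
Then $H(z_t-z_0)\le(4+\lambda)w$, and both $z_t$ and $z_{t+1}$ lie in $Q_t$.
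\end{lemma}

\begin{proof}
By subadditivity, $H(z_t-z_0)\le G_t+H(z_0)+H(-z_0)\le(4+\lambda)w$.
For $t\ge1$, \eqref{eq:gap} and~\eqref{eq:hoffman} give $x^*\in\NE$ with $t\|\bar x_t-x^*\|_1\le6\kappa w$.
Hence $\|z_t-tJx^*\|\le(6\kappa+1)w$, and this is also true for $t=0$.
Finally, $\|z_{t+1}-z_t\|\le1\le w$.
\end{proof}

The set $J\NE$ is bounded and $k$-dimensional. Therefore
\begin{equation}\label{eq:cover}
Q_t\text{ is covered by at most }C(1+t/w)^k\text{ balls of $W$ of radius }(\rho+1)w .
\end{equation}
Let $\mathcal F$ be the finite family of those functionals $z\mapsto\ip{e'-e}{z}$, with $e,e'\in V$, that are nonzero on $W$.
Let $a\in\mathcal F$, and let $b\in\mathcal F$ be linearly independent of $a$ on $W$.
Complete $a$, or the pair $a,b$, to a system of linear coordinates on $W$.
On each ball in~\eqref{eq:cover}, every other coordinate ranges over an interval of length $O(w)$.
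So for all $\theta,\theta'>0$,
\begin{align}
\vol\{z\in Q_t:|a(z)|\le\theta\}&\le C(1+t/w)^k\,\theta\,w^{D-1},\label{eq:slab1}\\
\vol\{z\in Q_t:|a(z)|\le\theta,\ |b(z)|\le\theta'\}&\le C(1+t/w)^k\,\theta\theta'\,w^{D-2}.\label{eq:slab2}
\end{align}
For $L>0$, let $\Sigma_L$ be the union, over all linearly independent pairs $a,b\in\mathcal F$, of the sets
\[
\{z\in W:\ |a(z)|\le2,\ |b(z)|\le2L\}.
\]

\begin{lemma}\label{lm:double}
If $s<s'$ are consecutive switches and $s'-s\le L$, then $z_{s+1}\in\Sigma_L$.
\end{lemma}

\begin{proof}
Put $e=e_s$, $e'=e_{s+1}$ and $e''=e_{s'+1}$. Let $a=\ip{e'-e}{\cdot}$ and $b=\ip{e''-e'}{\cdot}$.
By Lemma~\ref{lm:energy} and skew-symmetry,
\[
a(z_{s+1})=g_s\in(0,2],\qquad a(Je')=-\ip{e}{Je'}=\ip{e'}{Je}\ge g_s>0 .
\]
There is no switch strictly between $s$ and $s'$, so $z_{s'+1}=z_{s+1}+(s'-s)Je'$.
Hence $\ip{e'}{z_{s'+1}}=\ip{e'}{z_{s+1}}=H(z_{s+1})$, and
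\[
b(z_{s+1})+(s'-s)\,b(Je')=b(z_{s'+1})=H(z_{s'+1})-H(z_{s+1})=g_{s'}>0 .
\]
We have $b(z_{s+1})\le0$, since $e'$ is a maximizer at $z_{s+1}$. Also $b(Je')=\ip{e''}{Je'}\le2$.
It follows that $b(Je')>0$ and $-2L<b(z_{s+1})\le0$.

It remains to check independence. Both $z_{s+1}$ and $Je'$ lie in $W$, so $a,b\in\mathcal F$.
Suppose $b=\alpha a$ on $W$. Evaluating at $z_{s+1}$ gives $\alpha\le0$, while evaluating at $Je'$ gives $\alpha>0$, a contradiction.
\end{proof}

\subsection{Preserved Volume vs.\ Thin Set}

Let $z_0$ be a random prior of size $w\ge8$. Fix $T\ge1$, put $L=8T/w$, and let
\[
Y=\#\{0\le s<T:\ z_{s+1}\in Q_s\cap\Sigma_L\}.
\]
We estimate $Y$ in two ways.

First, $Y$ is small on average. By~\eqref{eq:density} and~\eqref{eq:slab2},
\[
\E[Y]\ \le\ T\cdot Mw^{-D}\cdot C(1+T/w)^k\,L\,w^{D-2}\ \le\ C(1+T/w)^k\,\frac{T^2}{w^3}.
\]

Second, $Y$ is large on every trajectory with $G_T>w$. Let $\tau\le T$ be the first time with $G_\tau>w$.
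Each switch gains at most $2$, so the rounds $0,\dots,\tau-1$ contain more than $w/2$ switches.
The differences between consecutive ones sum to less than $T$, so fewer than $T/L=w/8$ of these differences exceed $L$.
Hence at least $w/2-1-w/8\ge w/4$ of the switches $s<\tau$ are followed by another within $L$ rounds.
For each of them $G_s\le w$, so $z_{s+1}\in Q_s\cap\Sigma_L$ by Lemmas~\ref{lm:confine} and~\ref{lm:double}.
Thus $Y\ge w/4$.

By Markov's inequality, $\P(G_T>w)\le4\,\E[Y]/w$.
If $G_T\le w$, then $G_t\le w$ for all $t\le T$, and Lemma~\ref{lm:confine} applies with $\lambda=1$.
Together with~\eqref{eq:gap}, this proves our main theorem.

\begin{theorem}\label{th:upper}
Consider a two-person zero-sum game of degeneracy $k$.
Suppose that both players use FP, with any tie-breaking rule, from a random prior of size $w\ge8$.
Then for every $T\ge1$, with probability at least
\[
1-C\left(1+\frac Tw\right)^{k}\left(\frac{T}{w^2}\right)^{2},
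\]
we have $\gap(\bar x_t)\le5w/t$ for all $1\le t\le T$.
\end{theorem}

When $k=0$, the theorem says that discrete FP typically keeps pace with the $1/t$ rate of continuous-time FP
until $t$ is of order $w^2$. Karlin's rate is the accuracy reached at that moment.

\begin{corollary}\label{co:karlin}
Let $\delta\in(0,1)$ and $\beta\ge C\delta^{-1/(k+4)}$, and take a random prior of size $w=\beta\,T^{(k+2)/(k+4)}$.
With probability at least $1-\delta$,
\[
\gap(\bar x_T)\le5\beta\,T^{-2/(k+4)} .
\]
In particular, in every game with a unique equilibrium or with a fully mixed equilibrium, and hence in almost every game,
a random prior of size $\beta\sqrt T$ gives $\gap(\bar x_T)\le5\beta/\sqrt T$ with probability at least $1-\delta$.
\end{corollary}

\begin{proof}
We may take $C\ge8$, so that $w\ge8$. If $w\ge T$, the bound is trivial because $\gap\le2$.
Otherwise the failure probability in Theorem~\ref{th:upper} is at most a constant times $T^{k+2}/w^{k+4}=\beta^{-(k+4)}$.
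The last statement follows from Proposition~\ref{pr:k}.
\end{proof}

Since $k\le\min\{n,m\}-1$, the exponent $2/(k+4)$ exceeds the classical $1/(n+m-2)$ in \emph{every} game with $n,m\ge3$.

\subsection{A Matching Lower Bound}

The density bound~\eqref{eq:density} also limits how fast FP can be.
Suppose that $k=0$, say $J\NE=\{\zeta\}$, and that the game has no pure equilibrium.
Then $\gamma=\min_{e\in V}\|Je-\zeta\|$ is positive, because $Je=\zeta$ would give $\gap(e)=H(\zeta)=0$.
Let $w\ge1$ and $\ell=\lceil3\rho w/\gamma\rceil$, so that $\ell\le C_1w$. Let $C_1w\le T\le w^2$.

Consider a trajectory with $G_T\le w$. By Lemma~\ref{lm:confine}, $\|z_t-t\zeta\|\le\rho w$ for all $t\le T$.
If the rounds $t,\dots,t+\ell-1$ contained no switch, with $t+\ell\le T$, then $z_{t+\ell}=z_t+\ell Je_t$.
This would give $\ell\gamma\le2\rho w$, which is false.
So there are at least $\lfloor T/\ell\rfloor\ge c_1T/w$ switches before time $T$.

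Few of these switches gain little energy. For $\theta>0$, let $Y'$ count the rounds $s<T$ such that
$z_{s+1}\in Q_s$ and $|a(z_{s+1})|\le\theta$ for some $a\in\mathcal F$.
On our trajectory, every switch $s<T$ with $g_s\le\theta$ is counted by $Y'$, by Lemmas~\ref{lm:energy} and~\ref{lm:confine}.
By~\eqref{eq:density} and~\eqref{eq:slab1}, $\E[Y']\le C\theta T/w$.
Choose $\theta=c_1\delta/(2C)$. By Markov's inequality, $Y'<c_1T/(2w)$ with probability at least $1-\delta$.

On this event, $G_T\le w$ implies $G_T\ge\theta c_1T/(2w)\ge c\delta T/w$, where we may take $c\le1$.
If instead $G_T>w$, then $G_T\ge c\delta T/w$ holds anyway, since $T\le w^2$.
Finally, $T\cdot\gap(\bar x_T)\ge G_T$ by~\eqref{eq:gap} and subadditivity. We have proved the following.

\begin{theorem}\label{th:lower}
Suppose that $k=0$ and that the game has no pure equilibrium. Let $\delta\in(0,1)$, $w\ge1$ and $C_1w\le T\le w^2$.
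From a random prior of size $w$, with probability at least $1-\delta$,
\[
G_T\ge c\delta\,T/w\qquad\text{and}\qquad\gap(\bar x_T)\ge c\delta/w .
\]
Consequently, for $w=\beta\sqrt T$ as in Corollary~\ref{co:karlin} and $T\ge C_1^2\beta^2$, with probability at least $1-2\delta$,
\[
\frac{c\delta}{\beta\sqrt T}\ \le\ \gap(\bar x_T)\ \le\ \frac{5\beta}{\sqrt T}.
\]
\end{theorem}

The lower bound measures energy that FP itself creates by overshooting at its switches.
It is not an artefact of starting far from equilibrium.

\subsection{Explicit Constants in Balanced Games}\label{sect:explicit}

The constants above compare the volume of the prior's support with that of $Q_t$, a ratio that can be exponential in $d$.
This loss disappears if the prior's density is a suitable function of the energy.
Call a game \emph{balanced} if the uniform profile is an equilibrium.
The identity matrix used in~\cite{DP14} and the $9\times9$ matrix underlying Wang's counterexample~\cite{Wang25} are both balanced.
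We defer the proof of the next theorem to Appendix~\ref{app:explicit}.

\begin{theorem}\label{th:explicit}
In a balanced game, let $\delta\in(0,1)$ and $w=\sqrt{6T/\delta}$.
Let the initial scores be $-nw\xi_1,\dots,-nw\xi_n$ for Player~1 and $-mw\xi_{n+1},\dots,-mw\xi_d$ for Player~2,
where the $\xi_i$ are independent exponential variables of mean one.
With probability at least $1-\delta$,
\[
\gap(\bar x_T)\le\Big(1+d\ln\frac{2d}{\delta}\Big)\sqrt{\frac{6}{\delta T}} .
\]
\end{theorem}

\section{Generalization to the Follow-The-Regularized-Leader Algorithm}\label{sect:ftrl}

Let each player $i$ choose a continuous convex regularizer $h_i$ on her simplex and a step-size $\epsilon_i>0$.
The choice $h_i=0$ is allowed, so an FP player may face an MWU player.
Put $h(x)=\sum_ih_i(x^i)/\epsilon_i$, and add a constant so that $0\le h\le B$ on $K$. The dynamic is
\[
x_t\in\arg\max_{x\in K}\ \{\ip{x}{z_t}-h(x)\},\qquad z_{t+1}=z_t+Jx_t ,
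\]
and $\bar x_t=\frac1t\sum_{s<t}x_s$. The energy is now the convex Lipschitz function
\[
F(z)=\max_{x\in K}\ \{\ip{x}{z}-h(x)\}\qquad(z\in W),\qquad\text{which satisfies }\ H-B\le F\le H .
\]
If $F$ is differentiable at $z$, every maximizer $x$ projects orthogonally onto $\nabla F(z)\in W$.
Then $Jx=J\nabla F(z)$, because $W^\perp\subset\ker J$.
So the update is $\psi(z)=z+J\nabla F(z)$, defined almost everywhere on $W$.
Let $g(z)=F(\psi(z))-F(z)$.
Two facts replace Lemma~\ref{lm:volume} and the counting of switches. They are proved in Appendix~\ref{app:ftrl}.

\begin{lemma}\label{lm:ftrl}
\begin{enumerate}[label=(\alph*)]
\item $\vol(\psi^{-1}(S))\le\vol(S)$ for every Borel set $S\subset W$.
\item $g\ge0$, and $\int_Ug\le Cr^{D-1}$ for every ball $U\subset W$ of radius $r$. The constant does not depend on $h$.
\end{enumerate}
\end{lemma}

By (a) and induction, almost surely $F$ is differentiable at every $z_t$, and~\eqref{eq:density} holds.
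Let $w\ge\max\{1,B\}$, and let $\mathcal A_t$ be the event that $F(z_t)-F(z_0)\le w$.
These events decrease with $t$, since $g\ge0$. On $\mathcal A_t$ we have $H(z_t)-H(z_0)\le2w$.
The proof of Lemma~\ref{lm:confine} does not use how the strategies are chosen,
so on $\mathcal A_t$ it gives $z_t\in Q_t$ and $H(z_t-z_0)\le6w$.
By~\eqref{eq:density}, \eqref{eq:cover} and (b),
\[
\E\Big[\sum_{t<T}g(z_t)\mathbf 1_{\mathcal A_t}\Big]\le Mw^{-D}\sum_{t<T}\int_{Q_t}g\le C(1+T/w)^k\,\frac Tw .
\]
If $\mathcal A_T$ fails, the sum inside the expectation exceeds $w$. Markov's inequality now gives the following.

\begin{theorem}\label{th:ftrl}
Suppose that both players use FTRL as above, from a random prior of size $w\ge\max\{1,B\}$.
With probability at least $1-C(1+T/w)^k\,T/w^2$, we have $\gap(\bar x_t)\le6w/t$ for all $1\le t\le T$.
The constant $C$ does not depend on the regularizers or the step-sizes.
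\end{theorem}

For $k=0$, take $w=B+C\sqrt{T/\delta}$. The sum of the regrets is then $O(B+\sqrt{T/\delta})$ with probability at least $1-\delta$,
however large the step-sizes are.

\section{Generalization to Graphical Constant-sum Games}\label{sect:graphical}

Now $N$ players sit on the vertices of a graph, and each edge carries a constant-sum bimatrix game.
A player uses one strategy in all her games and collects the sum of the payoffs.
Subtracting constants changes no best reply, so we may assume that every edge is zero-sum.

Let $K$ be the product of the $N$ simplices, and let $V$ be its vertex set.
Let $J$ be the block matrix whose $(i,i')$ block is the payoff matrix of Player~$i$ against Player~$i'$.
It is skew-symmetric. Scale the payoffs so that all entries of $J$, and of $Je$ for $e\in V$, lie in $[-1,1]$.
Since $\ip{x}{Jx}=0$, the quantity $\gap(x)=H(Jx)$ is the sum of the players' gains from best replies.
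Hence the Nash equilibria again form the nonempty polytope $\NE$, and we again set $k=\dim J\NE$.

The proofs of Theorems~\ref{th:upper}, \ref{th:lower} and~\ref{th:ftrl} use the number of players only through the inequality
$|\ip{e}{z}|\le2\|z\|$, which becomes $|\ip{e}{z}|\le N\|z\|$.
So a switch gains at most $N$, the slabs defining $\Sigma_L$ have half-widths $N$ and $NL$, and $\rho=(2N+2)\kappa+2$.
With $w\ge4N$ and $L=4NT/w$, the count in Section~\ref{sect:karlin} gives $Y\ge w/(2N)$. Nothing else changes.

\begin{theorem}\label{th:graphical}
Theorems~\ref{th:upper}, \ref{th:lower} and~\ref{th:ftrl} hold in graphical constant-sum games with $N$ players and $J\neq0$,
with the numbers $5$, $6$ and $8$ replaced by $2N+1$, $2N+2$ and $4N$.
In particular, if the equilibrium is unique, FP from a random prior of size $C\delta^{-1/4}\sqrt T$
has $\gap(\bar x_T)=O(\delta^{-1/4}T^{-1/2})$ with probability at least $1-\delta$.
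\end{theorem}

\section{Non-Zero-Sum Games: Sublinear Regret from a Single Draw}\label{sect:general}

Consider any finite game with payoffs $u_i\in[-1,1]$ and with $d$ pure strategies in total.
Each player $i$ keeps a score vector $z^i$ and plays a leader, that is, a strategy of highest score.
After the profile $e$ is played, she adds $u_i(a,e_{-i})$ to the score of each strategy $a$.
With three or more players, this is the version of FP that responds to the joint empirical distribution of the opponents.
Her regret is
\[
R_i=\max_a\sum_{t<T}\big[u_i(a,e_{t,-i})-u_i(e_t)\big].
\]
From a fixed prior it can be linear in $T$, even in $2\times2$ games, through perpetual miscoordination~\cite{FK93}.

Let $1\le w\le T$, and let $z_0$ be uniform in $[-w,w]^d$.
Almost surely there are no ties, because $z_t-z_0$ takes only countably many values. We discard the null set where ties occur.
The \emph{margin} of a player is the difference between her two highest scores, or $\infty$ if she has only one strategy.
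Call $z$ \emph{crowded} if at least two players have margin at most $4$.
The update map need not be injective any more, but it can fail to be so only at crowded points.

\begin{lemma}\label{lm:crowded}
The update map is injective on the set of tie-free points that are not crowded.
\end{lemma}

\begin{proof}
Let two such points $z,z'$, with leader profiles $e,e'$, have the same image. Then $\|z-z'\|\le2$.
A player whose leaders at $z$ and $z'$ differ therefore has margin at most $4$ at $z$.
So $e$ and $e'$ differ in at most one player $i$.
But then Player~$i$ adds the same vector to her scores at both points, so $z^i=z'^i$, and her leaders agree after all.
Hence $e=e'$ and $z=z'$.
\end{proof}

Let $\mathcal A_t$ be the event that none of $z_0,\dots,z_{t-1}$ is crowded.
As in Lemma~\ref{lm:volume}, we get $\P(\mathcal A_t\text{ and }z_t\in S)\le(2w)^{-d}\vol(S)$.
For $t\le T$, the point $z_t$ lies in $[-2T,2T]^d$.
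In this cube the crowded points have volume $O(T^{d-2})$, and the points where Player~$i$ has margin at most $2$ have volume $O(T^{d-1})$.
Here the hidden constants depend only on $d$.
Let $Y_i$ be the number of rounds $t<T$ in which her margin is at most $2$. Summing over $t$ gives
\[
\P(\mathcal A_T\text{ fails})=O(T^{d-1}/w^d),\qquad\E[Y_i\mathbf 1_{\mathcal A_T}]=O(T^d/w^d).
\]
Since $Y_i\le T$, it follows that $\E[Y_i]=O(T^d/w^d)$.

In round $t$, the highest score of Player~$i$ increases by $u_i(e_t)$ plus an overshoot in $[0,2]$.
The overshoot is zero if her margin exceeds $2$. Summing over $t$ and using $\|z_0\|\le w$ gives $R_i\le2w+2Y_i$.
The choice $w=T^{d/(d+1)}$ balances the two terms.

\begin{theorem}\label{th:general}
In any finite game, suppose that all players use FP from initial scores that are independent and uniform in $[-w,w]$, where $w=T^{d/(d+1)}$.
Then
\[
\E\big[\max\{R_i,0\}\big]\le C_d\,T^{d/(d+1)}
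\]
for every player $i$, where $C_d$ depends only on $d$.
Consequently, the empirical distribution of play is an approximate coarse correlated equilibrium with expected error $O(T^{-1/(d+1)})$.
\end{theorem}

\appendix

\section{Degeneracy: Proof of Proposition~\ref{pr:k}}\label{app:degeneracy}

Let $v$ be the value of the game. Write $\NE=\NE_1\times\NE_2$, where $\NE_i$ is the set of optimal strategies of Player~$i$.
Then $k=\dim A\NE_2+\dim A\trans\NE_1$, which is zero if the equilibrium is unique.

Let $S_1$ be the set of rows used by some strategy in $\NE_1$.
By complementary slackness, $(Ax^2)_i=v$ for all $i\in S_1$ and $x^2\in\NE_2$. Hence $\dim A\NE_2\le n-|S_1|$.
Also $\dim A\trans\NE_1\le\dim\NE_1\le|S_1|-1$. Adding the two bounds gives $k\le n-1$, and symmetrically $k\le m-1$.
If there is a fully mixed equilibrium, then $|S_1|=n$ and so $\dim A\NE_2=0$. Symmetrically $\dim A\trans\NE_1=0$, so $k=0$.

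The matrices with a unique equilibrium are dense in $\R^{n\times m}$~\cite{BKS50}.
The remaining matrices thus form a semi-algebraic set with empty interior, and such a set has measure zero.

\section{Exceptional Priors Exist}\label{app:exceptional}

Wang~\cite{Wang25} constructs a rational skew-symmetric $9\times9$ matrix with zero row sums, together with a rational initial score vector.
From this vector every best reply is unique, and the gap is $\Omega(t^{-1/3})$ for infinitely many $t$.
The game is balanced, so $k=0$.

All scores along this trajectory have a common denominator $q$, so each leader leads by at least $1/q$.
Perturbing the prior by less than $1/(2q)$ in each coordinate therefore changes no move.
Hence, for every sufficiently large fixed $w$, a prior uniform in $[-w,w]^{18}$ violates the asymptotic rate $O(t^{-1/2})$ with positive probability.

\section{Balanced Games: Proof of Theorem~\ref{th:explicit}}\label{app:explicit}

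In a balanced game, every row and every column of $A$ has mean $v$.
Let $\sigma^2\le1$ be the variance of a uniformly chosen entry.
Subtracting $v$ from all entries changes neither the play nor the gap, and neither does centring each player's scores.
So we may assume that $v=0$ and work in the space $W$ of pairs $z=(p,q)$ with $\sum_ip_i=\sum_jq_j=0$, which contains the range of $J$.
The entries of $A$ may now leave $[-1,1]$. This does not affect~\eqref{eq:cov} or the equality in Lemma~\ref{lm:energy}.

\para{The prior.}
By memorylessness, Player~1's initial leader $i$ is uniform.
Given the leader, the lags $\ell_{i'}=p_i-p_{i'}$ for $i'\ne i$ are independent exponentials of mean $nw$.
On $W$ the lags sum to $n\max_ip_i$. The same holds for Player~2, with leader $j$ and lags $\ell'_{j'}$ of mean $mw$.
By symmetry among the leaders, the centred prior has density $\pi(z)\propto\exp(-H(z)/w)$ on $W$.

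\para{One round.}
Let $g(z)=H(\phi(z))-H(z)$. By the equality in Lemma~\ref{lm:energy},
\[
g(z)\le\sum_{i'\ne i}(A_{i'j}-A_{ij}-\ell_{i'})_++\sum_{j'\ne j}(A_{ij}-A_{ij'}-\ell'_{j'})_+ .
\]
The density of $\ell_{i'}$ is at most $1/(nw)$, so $\E(\alpha-\ell_{i'})_+\le\alpha_+^2/(2nw)$ for every real $\alpha$.
The first sum therefore has mean at most $\E(A_{i'j}-A_{ij})_+^2/(2w)$, where $i,i',j$ are independent and uniform.
This equals $\sigma^2/(2w)$, because every column has mean zero. The second sum is handled in the same way. Hence
\[
\int_Wg\,\pi\le\sigma^2/w .
\]
We note that $\sigma^2$ is the second-order coefficient of volume expansion found in~\cite{CP19} for MWU, evaluated at the uniform equilibrium.

\para{Many rounds.}
We use a change of measure similar to the one behind Jarzynski's identity~\cite{Jarzynski97}.
Along a trajectory, $\pi(z_0)=\exp(G_t/w)\,\pi(z_t)$, so $\pi(z_0)\le3\pi(z_t)$ whenever $G_t\le w$.
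Applying~\eqref{eq:cov} to $f=g\pi$,
\[
\E\big[g_t\mathbf 1_{\{G_t\le w\}}\big]\le3\int_\Omega g(\phi^t(z))\,\pi(\phi^t(z))\,dz\le\frac{3\sigma^2}{w}.
\]
If $G_T>w$, then $\sum_{t<T}g_t\mathbf 1_{\{G_t\le w\}}>w$. By Markov's inequality, $\P(G_T>w)\le3T/w^2=\delta/2$.

By a union bound, $\max_i\xi_i\le\ln(2d/\delta)$ with probability at least $1-\delta/2$.
The quantity $H(z_0)+H(-z_0)$ is the sum of the ranges of the two players' initial scores, so it is at most $dw\max_i\xi_i$.
When both good events occur,
\[
T\cdot\gap(\bar x_T)\le G_T+H(z_0)+H(-z_0)\le w\big(1+d\ln(2d/\delta)\big).
\]
Dividing by $T$ proves the theorem.

\section{Follow-The-Regularized-Leader: Proof of Lemma~\ref{lm:ftrl}}\label{app:ftrl}

\subsection{Volume Does Not Decrease}

The matrix $J$ restricts to a skew-symmetric operator on $W$. Suppose first that $F$ is any smooth convex function on $W$.

If $\psi(z)=\psi(z')$, then $\ip{\nabla F(z)-\nabla F(z')}{z-z'}=0$ by skew-symmetry.
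So $F$ is affine on the segment from $z$ to $z'$, and the supporting hyperplane at $z$ also supports $F$ at $z'$.
Hence $\nabla F(z)=\nabla F(z')$, and then $z=z'$. Thus $\psi$ is injective.

Let $P=\nabla^2F(z)$, which is positive semidefinite. The Jacobian determinant of $\psi$ at $z$ is
\[
\det(I+JP)=\det\big(I+P^{1/2}JP^{1/2}\big)\ge1,
\]
because the nonzero eigenvalues of the skew-symmetric operator $P^{1/2}JP^{1/2}$ come in purely imaginary conjugate pairs.
The change of variables formula gives (a) for smooth $F$.

For general $F$, let $F_\eta$ be its convolution with a smooth probability density supported in the ball of radius $\eta$.
This function is smooth and convex. Let $\psi_\eta$ be its update map.
At every point where $F$ is differentiable, convexity gives $\nabla F_\eta\to\nabla F$, and so $\psi_\eta\to\psi$, as $\eta\to0$.
If $S$ is open, Fatou's lemma along a sequence $\eta\to0$ gives
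\[
\vol(\psi^{-1}(S))\le\liminf\vol(\psi_\eta^{-1}(S))\le\vol(S).
\]
Outer regularity of Lebesgue measure extends this to all Borel sets.

\subsection{The Energy Gain Is Small on Average}

For $u\in W$, let $\Gamma(z,u)=F(z+u)-F(z)-\ip{\nabla F(z)}{u}$. This is non-negative and convex in $u$.
By skew-symmetry, $g(z)=\Gamma(z,J\nabla F(z))\ge0$.
The vector $J\nabla F(z)$ is a convex combination of the vectors $Je$ with $e\in V$, so
\[
g(z)\le\sum_{e\in V}\Gamma(z,Je).
\]
Fix $u=Je\ne0$, and restrict $F$ to a line: $f(s)=F(z+su)$.
This is a convex function whose right derivative $f'$ takes values in $[-2,2]$, because $|\ip{x}{Je}|\le2$ for $x\in K$.
Wherever $F$ is differentiable at $z+su$,
\[
\Gamma(z+su,u)=f(s+1)-f(s)-f'(s)\le f'(s+1)-f'(s).
\]
The right side is non-negative, and its integral over $s\in\R$ is $f'(+\infty)-f'(-\infty)\le4$.
By Fubini's theorem, $\int_U\Gamma(z,u)\,dz$ is at most $4\|u\|_2$ times the $(D-1)$-dimensional volume
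of the projection of $U$ orthogonal to $u$. This is at most $Cr^{D-1}$. Summing over $e\in V$ proves (b).

\end{document}
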